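\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Rea}{\operatorname{Re}}
\begin{document}
\title{Counting open surface spin networks:\\
an area law without distinguishable punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krasnov obtained an entropy proportional to the area of a surface in loop quantum gravity by counting punctures, which he had to treat as distinguishable. He also asked for the number of all `open' surface spin networks, which may have tangential edges but no loops. We compute this number. A vertex is labelled by its total spins above, below and along the surface, and areas are given by the complete spectrum. States related by a diffeomorphism of the surface are identified, so no labelling or ordering of the punctures is assumed. We prove that the number of states of area at most $A$ is asymptotic to $CA^{-4}e^{\alpha A}$. The entropy in any area window of fixed width is therefore $S(A)=\alpha A-4\ln A+\mathrm{const}+o(1)$. The coefficient $\alpha$ is the root of an explicit equation and lies between $9$ and $10$ in Krasnov's units. We also give a formula for $C$. A closed surface has asymptotically half as many states as an open one. In a typical state a single tree of tangential edges carries all but a bounded part of the area.
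\end{abstract}

\section{Introduction.}

In loop quantum gravity a surface acquires its area from the spin network that meets it, and the area takes discrete values \cite{AL}. Many quantum states have nearly the same area. Krasnov \cite{K} called the logarithm of their number the geometrical entropy of the surface. He computed it for the simplest states, sets of transversal punctures, and found $S(A)\approx1.01\,A$. Rovelli \cite{Rov} obtained a linear law from the same states by a combinatorial argument.

Two difficulties were pointed out in \cite{K} and left unresolved. The first is that the punctures have to be counted as ordered. A diffeomorphism of the surface can permute them, and if the permuted states are identified the entropy grows only as $\sqrt A$. The second is that punctures form a small part of the ensemble that was to be counted. That ensemble consists of the \emph{open} surface spin networks, which may have edges lying in the surface as long as these edges form no loop. The attempt to enlarge the count in \cite{K} met an infinite degeneracy.

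Later work has mostly kept the punctures distinguishable. In the isolated horizon framework the ordering enters through the quantization of the boundary theory \cite{ABK}. For these models one knows the leading coefficient \cite{DLM}, the logarithmic corrections \cite{DLM,KM} and exact generating functions \cite{Ag}, and the oscillations of the entropy have been studied in \cite{BV}. The complete area spectrum has also been counted with distinguishable vertices \cite{Gen}. The review \cite{BP} describes distinguishability as necessary for a linear law in this framework.

A linear law for indistinguishable punctures has been obtained by adding a degeneracy. Ghosh, Noui and Perez \cite{GNP} assume that non-geometric degrees of freedom supply a factor exponential in the area. Closest to our work is a second paper of Krasnov \cite{K2}, which uses the same vertex labels as we do. There every configuration is given a Chern--Simons degeneracy, approximated by the product of the dimensions of its tangential spins. This product is not symmetrized over identical vertices, and it is what produces the linear term.

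In this paper we count the ensemble proposed in \cite{K}, with diffeomorphism invariance imposed in full and with no added degeneracy. The two difficulties turn out to have a common solution, because the tangential edges themselves put the punctures in order. We prove that the number of states of area at most $A$ satisfies
\[
N(A)\sim C\,A^{-4}e^{\alpha A},
\]
and we determine $\alpha$ and $C$.

The idea that the variety of graphs on a horizon can account for an area law is not new. Krasnov \cite{K} suggested that edges drawn on the surface might distinguish punctures. Oriti, Pranzetti and Sindoni \cite{OPS} count the graphs generated by refinement moves in a group field theory condensate. Davidson \cite{Dav} counts unlabelled planar graphs with a postulated unit of area. Our problem differs from theirs in that every spin and every intertwiner has to be summed over, with the incommensurable areas that the theory assigns to them. From combinatorics we borrow P\'olya's treatment of symmetries and Otter's method for unrooted trees \cite{Otter,BLL}.

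Section \ref{sec:states} defines the states. In Section \ref{sec:sum} we express their statistical sum through the solution of a quadratic equation. Section \ref{sec:open} derives the entropy of an open surface, and Section \ref{sec:closed} treats closed surfaces. The last section discusses the result and its limits. Bounds on $\alpha$ are proved in the appendix.

\section{Surface quantum states.}
\label{sec:states}

Let $\mathcal S$ be a compact connected oriented surface in space. We consider spin networks that meet it in a finite graph lying in its interior. The edges of this graph are called tangential. At a vertex, the edges above $\mathcal S$ couple to a total spin $j^u$, those below to $j^d$, and the tangential ones to $j^t$. Gauge invariance requires $j^t\in\{|j^u-j^d|,\dots,j^u+j^d\}$. The vertex contributes the area \cite{AL}
\begin{equation}
a=\tfrac12\sqrt{2j^u(j^u+1)+2j^d(j^d+1)-j^t(j^t+1)}.
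\label{area}
\end{equation}
The unit is that of \cite{K}, where it is written $16\pi l_p^2$. In present notation it is $8\pi\gamma l_p^2$.

We call $\tau=(j^u,j^d,j^t)$ the \emph{type} of the vertex, and write $a_\tau$ for its area and $j_\tau$ for its tangential spin $j^t$. An ordinary puncture has type $(j,j,0)$. The \emph{null} type $(0,0,0)$ describes a branching of tangential edges and has no area. Every other type has area at least $a_0=\sqrt3/4$.

Two conventions must be fixed before anything can be counted. The first concerns what belongs to the surface. Fluxes through regions of $\mathcal S$ act on the edges above a vertex only through their total angular momentum, and likewise for the edges below. Holonomies along curves in $\mathcal S$ do not act on these edges at all. We therefore record $j^u$ and $j^d$, as in \cite{K2}, and regard the way in which they are shared among individual edges as bulk information. This removes the infinite degeneracy met in \cite{K}, which comes from edges that touch $\mathcal S$ without changing any type. A null vertex of valence zero or two is then no vertex at all, and one of valence one is forbidden by gauge invariance. So null vertices have tangential valence at least three.

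The second convention concerns diffeomorphisms. Under smooth maps, vertices of high valence have continuous moduli \cite{GR}. We remove them in the usual way \cite{PL}, by taking graphs and orientation preserving maps to be piecewise linear. We keep the word diffeomorphism for these maps.

A surface spin network is \emph{open} if its graph has no closed path, that is, if it is a forest. An embedding in $\mathcal S$ gives the edges at each vertex a cyclic order. A tree with such orders is called a plane tree. Every tree in $\mathcal S$ has a neighbourhood that is a disc, and any two families of equally many disjoint discs in $\mathcal S$ are isotopic, in any order. Hence an isomorphism between two embedded forests is induced by a diffeomorphism exactly when it preserves the cyclic orders. A diffeomorphism class of forests is thus an unordered collection of unlabelled plane trees.

Let $\Gamma$ be a plane tree with a type at each vertex, and let $V_j$ be the spin $j$ representation of $SU(2)$. The states on $\Gamma$ are given by a spin $j_e>0$ on each edge and an intertwiner at each vertex:
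\begin{equation}
\mathcal H_\Gamma=\bigoplus_{\{j_e>0\}}\ \bigotimes_v\ \mathrm{Inv}\Big(V_{j^t_v}\otimes\bigotimes_{e\ni v}V_{j_e}\Big).
\label{HG}
\end{equation}
By recoupling, $\mathcal H_\Gamma$ is a subspace of $\mathrm{Inv}(\bigotimes_vV_{j^t_v})$. It consists of the tensors for which, at every edge, the total spin of the vertices on one side has no singlet component. The automorphisms of $\Gamma$, which preserve types and cyclic orders, act on it by permuting the factors $V_{j_v^t}$.

Averaging over diffeomorphisms \cite{ALMMT} keeps one graph from each class and keeps only the vectors invariant under its automorphisms. For a forest the automorphisms include exchanges of isomorphic trees. The space of surface states is therefore the bosonic Fock space
\begin{equation}
\mathcal H=\bigoplus_{n\ge0}\mathrm{Sym}^n\,\mathcal H_1,\qquad
\mathcal H_1=\bigoplus_{[\Gamma]}(\mathcal H_\Gamma)^{\mathrm{Aut}\,\Gamma},
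\label{Fock}
\end{equation}
where $[\Gamma]$ runs over the classes of trees. The punctures of \cite{K} are the trees with one vertex, and in (\ref{Fock}) they are indistinguishable.

Let $N(A)$ be the dimension of the subspace of $\mathcal H$ with area at most $A$. It is finite. Indeed, there are at most $A/a_0$ non-null vertices, and they have finitely many possible types. The null vertices of a tree are fewer than its leaves, and leaves are not null. For a fixed precision $\delta>0$ the geometrical entropy is
\begin{equation}
S(A)=\ln\big[N(A+\delta)-N(A-\delta)\big].
\label{Sdef}
\end{equation}

It is easy to see why this ensemble has at least a linear entropy. Take any ordered set of punctures and thread a tangential line of spin $1/2$ through them in that order. Give the first end of the line the type $(\frac12,0,\frac12)$ and the last end the type $(0,\frac12,\frac12)$. The resulting path has no automorphism and carries one state, and different ordered sets give inequivalent paths. Thus all the ordered states of \cite{K} occur in $\mathcal H$, with their areas raised by $\sqrt3/2$. We shall find that they form an exponentially small part of it.

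Until Section \ref{sec:closed} we use only three properties of the list of non-null types:
\begin{itemize}
\item[(i)] The areas are positive. The number of types of area at most $a$, and their spins $j_\tau$, are bounded by a polynomial in $a$.
\item[(ii)] Some $j_\tau$ is not an integer.
\item[(iii)] Two of the areas have an irrational ratio.
\end{itemize}
Property (i) follows from formula (\ref{Kform}) of the appendix. The types $(\frac12,0,\frac12)$ and $(\frac12,\frac12,1)$, of areas $\sqrt3/4$ and $1/2$, give (ii) and (iii).

\section{Statistical sum: open spin networks.}
\label{sec:sum}

We want the statistical sums
\[
Q(s)=\mathrm{Tr}_{\mathcal H}\,e^{-s\hat A},\qquad U(s)=\mathrm{Tr}_{\mathcal H_1}e^{-s\hat A}.
\]
In this section all series are formal, with finitely many terms below each area. Their convergence is proved in the next section. Since $\mathcal H$ is a Fock space,
\begin{equation}
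Q(s)=\exp\sum_{k\ge1}\frac{U(ks)}{k}.
\label{QU}
\end{equation}

We keep track of spins by means of the characters $\chi_j(\theta)=\sum_{m=-j}^je^{2im\theta}$. The Haar average
\[
\av{f}=\frac2\pi\int_0^\pi f(\theta)\sin^2\theta\,d\theta
\]
extracts the number of singlets. A single vertex is described by
\begin{equation}
w(s,\theta)=\sum_{\tau\ \text{non-null}}e^{-sa_\tau}\chi_{j_\tau}(\theta),\qquad W=1+w.
\label{W}
\end{equation}

Let us first count \emph{branches}. A branch is a plane tree with an extra half-edge, the stem, attached to one vertex, the root. The stem counts towards the valence of the root, and it makes the branch rigid. To a branch we assign the subspace of $\bigotimes_vV_{j_v^t}$ in which neither the stem nor any edge carries spin zero. The spin of an edge is here the total spin of the vertices beyond it. Let $\mathcal B$ be the direct sum of these representations over all branches, and let $T(s,\theta)$ be its character, each branch being weighted by $e^{-s\,\mathrm{area}}$.

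A branch consists of a root and an ordered list of $n$ smaller branches. Here $n\ge0$ in general, and $n\ge2$ if the root is null. Before the condition on the stem is imposed, the character is therefore
\begin{equation}
X=\frac{w+T^2}{1-T}=\frac{W}{1-T}-1-T.
\label{X}
\end{equation}
The condition on the stem removes the singlets, so $T=X-\lambda$ with $\lambda(s)=\av X$. This gives a quadratic equation and a constraint,
\begin{equation}
(1+\lambda+2T)(1-T)=W,\qquad\av T=0.
\label{quad}
\end{equation}
It is convenient to put
\begin{equation}
M=X+3T=\lambda+4T,\qquad\rho=\frac{3+\lambda}{\sqrt8},\qquad r=\frac{1-M}{\sqrt8}.
\label{Mdef}
\end{equation}
Note that $\rho$ does not depend on $\theta$. We have $\rho+r=\sqrt2\,(1-T)$ and $\rho-r=(1+\lambda+2T)/\sqrt2$, so (\ref{quad}) becomes
\begin{equation}
r^2=\rho^2-W,\qquad\rho+\av r=\sqrt2.
\label{main}
\end{equation}
The series $X$, $\lambda$, $T$ and $M$ are combinations of the functions $e^{-sa}\chi_j(\theta)$ with non-negative coefficients. By (\ref{X}), every term of $w$ occurs in $M$.

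Next we remove the root, by Otter's method \cite{Otter,BLL}. Every tree has a centre, which is a vertex or an edge and is preserved by all automorphisms. Associate with each non-central vertex the edge leading from it towards the centre, directed away from that vertex. Associate with each non-central edge the same edge, directed away from the centre. This is a bijection
\[
\{\text{vertices}\}\sqcup\{\text{edges}\}\ \cong\ \{\text{centre}\}\sqcup\{\text{directed edges}\}
\]
which commutes with $\mathrm{Aut}\,\Gamma$. Tensor the corresponding permutation representations with $\mathcal H_\Gamma$ and take invariants. Each orbit contributes the vectors of $\mathcal H_\Gamma$ invariant under its stabilizer. Summing over $[\Gamma]$ we get
\begin{equation}
U=U_{\rm v}+U_{\rm e}-U_{\rm d},
\label{diss}
\end{equation}
where the three terms count the invariant states on trees with a marked vertex, edge and directed edge, respectively.

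A marked vertex is surrounded by $n$ branches, defined up to rotation. A cyclic permutation of $k$ copies of a representation, combined with a group element $h$, has the same trace as $h^k$ has on one copy. Hence the cyclically invariant part of $\mathcal B^{\otimes n}$ has the character
\[
Z_n=\frac1n\sum_{k|n}\varphi(k)\,T(ks,k\theta)^{n/k},
\]
where $\varphi$ is Euler's function. It follows that
\[
U_{\rm v}=\Big\langle w+w\sum_{n\ge1}Z_n+\sum_{n\ge3}Z_n\Big\rangle,\qquad
U_{\rm e}=\av{Z_2},\qquad U_{\rm d}=\av{T^2}.
\]
Since $\av{Z_1}=\av T=0$, equation (\ref{diss}) reads $U=\langle w+W\sum_{n\ge1}Z_n-T^2\rangle$. Summing over $n$ and separating the term $k=1$, we obtain
\begin{align}
U&=U_0-\sum_{k\ge2}\frac{\varphi(k)}k\av{W\ln\big(1-T(ks,k\theta)\big)},
\label{U}\\
U_0&=\av{w-W\ln(1-T)-T^2}.
\label{U0}
\end{align}

The derivative of $U_0$ is simple. From now on a prime denotes $\partial/\partial s$. By (\ref{quad}), the terms of $U_0'$ containing $T'$ add up to $(1+\lambda)\av{T'}=0$. Therefore
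\begin{equation}
U_0'=\av{W'\,\big[1-\ln(1-T)\big]}.
\label{U0p}
\end{equation}

\section{Geometrical entropy: open surfaces.}
\label{sec:open}

We now locate the singularity of $Q$, show that it is the only one on its vertical line, and compute its form. A Tauberian theorem will then give $N(A)$.

\paragraph{The critical point.}
By (i), $W$ is analytic for $\Rea s>0$ and smooth in $\theta$. Put
\begin{equation}
\Delta(s,\theta)=W(s,0)-W(s,\theta),\qquad
\Phi(s)=\sqrt{W(s,0)}+\av{\sqrt{\Delta(s,\cdot)}}.
\label{Phi}
\end{equation}
For real $s$ every term of $\Delta$ is non-negative and non-increasing in $s$. So $\Phi$ is continuous and strictly decreasing. It tends to $1$ as $s\to\infty$, and it exceeds $\sqrt2$ for small $s$, where $W(s,0)>2$. We define $\alpha$ as the unique root of
\begin{equation}
\Phi(\alpha)=\sqrt2.
\label{alpha}
\end{equation}

Let us record some properties of $\Delta$. We have $2j+1-\chi_j(\theta)=\sum_m(1-\cos2m\theta)$. This is $O(\theta^2)$, and it is at least $2(1-\cos\theta)$ when $j$ is not an integer. By (i) and (ii), for $0\le\theta\le\pi$ and complex $s$ near $\alpha$,
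\begin{equation}
\Delta(\alpha,\theta)\ge\mathrm{const}\cdot\theta^2,\qquad
\Delta(\alpha,\theta)=\sigma\theta^2+O(\theta^4),\qquad
\Delta'(s,\theta)=O(\theta^2),
\label{Delta}
\end{equation}
where the constant is positive and
\begin{equation}
\sigma=\frac23\sum_\tau(2j_\tau+1)\,j_\tau(j_\tau+1)\,e^{-\alpha a_\tau}.
\label{sigma}
\end{equation}

\paragraph{Convergence for $\Rea s\ge\alpha$.}
If we drop the condition that edges carry non-zero spin, the number of branch states can only grow. Hence $X(s,0)$ and $T(s,0)$ are bounded by the limit of the iteration $t\mapsto(w(s,0)+t^2)/(1-t)$ started at $t=0$. For $w(s,0)\le1/8$ the iterates stay below $2w(s,0)$. So for large real $s$ all the series converge, $M$ is small, and $\rho$ and $r$ are positive. Then (\ref{main}) says that $\rho$ solves
\begin{equation}
F(s,\rho):=\rho+\av{\sqrt{\rho^2-W}}=\sqrt2,\qquad\rho\ge\sqrt{W(s,0)}.
\label{F}
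\end{equation}

The function $F$ increases with $\rho$, starting from the value $\Phi(s)$. For every $s>\alpha$, equation (\ref{F}) thus has a unique solution $\hat\rho(s)$, and
\begin{equation}
0<\hat\rho(s)-\sqrt{W(s,0)}\le\sqrt2-\Phi(s).
\label{rhobound}
\end{equation}
By the implicit function theorem $\hat\rho$ is real analytic. Therefore the function $1-\sqrt{8(\hat\rho^2-W(s,0))}$ is real analytic on $(\alpha,\infty)$, and it equals $M(s,0)$ for large $s$.

Landau's theorem states that a series $\sum c_ne^{-sa_n}$ with $c_n\ge0$ is singular at the real point of its abscissa of convergence (\cite{Widder}, Chapter II, Theorem 5b). So $M(s,0)$ converges for all $s>\alpha$. Letting $s\downarrow\alpha$ and using (\ref{rhobound}) and monotone convergence, we find
\begin{equation}
M(\alpha,0)=1.
\label{M1}
\end{equation}
Consequently $M$, $\lambda$ and $T$ converge absolutely and uniformly for $\Rea s\ge\alpha$. They are continuous there, and
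\begin{equation}
|M|\le1,\qquad|T|\le\tfrac14,\qquad\Rea\rho>0,\qquad\Rea r\ge0.
\label{bounds}
\end{equation}
At $s=\alpha$, the functions $\rho$ and $r$ take the values
\[
\rho_0=\sqrt{W(\alpha,0)},\qquad r_0(\theta)=\sqrt{\Delta(\alpha,\theta)}.
\]

Every branch and every tree has area at least $a_0$. So for $k\Rea s\ge\alpha$ we have $|T(ks,k\theta)|\le\frac14e^{-(k\Rea s-\alpha)a_0}$. The sum over $k\ge2$ in (\ref{U}) is therefore analytic for $\Rea s>\alpha/2$, and $U(\alpha)$ is finite. The same argument then applies to the terms $k\ge2$ of (\ref{QU}). We conclude that $Q(\alpha)<\infty$ and that
\begin{equation}
Q=\exp(U_0+R),\qquad\text{with $R$ analytic for }\Rea s>\alpha/2.
\label{QR}
\end{equation}

\paragraph{The other points of the line $\Rea s=\alpha$.}
Let $s_0=\alpha+it$ with $t\ne0$. Suppose that $\Rea M(s_0,\theta)=1$ for some $\theta$. By (\ref{M1}) and the positivity of the coefficients, this requires $\chi_j(\theta)\cos ta=2j+1$ for every term $e^{-sa}\chi_j$ of $M$. In particular $ta_\tau\in\pi\mathbb Z$ for every type, which contradicts (iii). Hence $\Rea r(s_0,\theta)$ is positive on $[0,\pi]$, and by compactness it is bounded away from zero.

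It follows that $r$ is the principal square root of $\rho^2-W$ near $s_0$, and that $F$ is analytic near $(s_0,\rho(s_0))$. Moreover
\[
\frac{\partial F}{\partial\rho}=\rho\,\big(\rho^{-1}+\av{r^{-1}}\big)\ne0,
\]
because both terms in the bracket have positive real part. The implicit function theorem gives an analytic solution of $F=\sqrt2$ near $s_0$. By local uniqueness it agrees with the continuous solution $\rho(s)$ where $\Rea s\ge\alpha$. So $\rho$, $r$ and $T$ continue analytically through $s_0$, uniformly in $\theta$. The same is then true of $U_0$, $U$ and $Q$.

\paragraph{The neighbourhood of $s=\alpha$.}
Let $z=s-\alpha$ be small, with $\Rea z>0$, and write
\[
L=\ln(1/|z|),\qquad x=\rho^2,\qquad q=r^2=x-W.
\]
All the estimates below are uniform in $\theta$ and $\arg z$.

We subtract the second equation of (\ref{main}) at $\alpha$ from the same equation at $s$. The result can be written
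\[
(x-\rho_0^2)\left[\frac1{\rho+\rho_0}+\av{\frac1{r+r_0}}\right]
=\av{\frac{W(s,\cdot)-W(\alpha,\cdot)}{r+r_0}}.
\]
Since $\Rea r\ge0$, we have $|r+r_0|\ge r_0\ge\mathrm{const}\cdot\theta$. We may therefore divide by $z$ and use dominated convergence:
\[
\frac{x-\rho_0^2}{z}\ \longrightarrow\ x_1:=\frac{\av{W'(\alpha,\cdot)/r_0}}{\rho_0^{-1}+\av{r_0^{-1}}}.
\]
Thus $q(s,0)=\kappa z+o(|z|)$, where
\begin{equation}
\kappa=x_1-W'(\alpha,0)=\frac{-2\,\Phi'(\alpha)}{\rho_0^{-1}+\av{r_0^{-1}}}>0.
\label{kappa}
\end{equation}
By (\ref{Delta}), $q=q(s,0)+\Delta(s,\theta)=\kappa z+\Delta(\alpha,\theta)+o(|z|)$. The first two terms cannot cancel, because $\Rea z>0$ gives $|\kappa z+\Delta(\alpha,\theta)|\ge(\kappa|z|+\Delta(\alpha,\theta))/\sqrt2$. So $|r|^2$ lies between two positive constant multiples of $|z|+\theta^2$. The Haar measure vanishes like $\theta^2$ at the origin, and hence
\begin{equation}
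\av{|r|^{-2}}=O(1),\qquad\av{|r|^{-3}}=O(L),\qquad\av{|r|^{-4}}=O(|z|^{-1/2}).
\label{moments}
\end{equation}

To estimate derivatives, put
\[
y=\rho+r=\sqrt2\,(1-T),\qquad p=\frac1{2\rho}+\frac1{2r}=\frac{y}{2\rho r}.
\]
By (\ref{bounds}), $|y|>1$. By dominated convergence, $\av p$ tends to a positive limit as $z\to0$. Since $\av y=\sqrt2$, every derivative of $y$ has zero average.

The first derivative is $y'=px'-W'/(2r)$. Its average vanishes, so $x'\to x_1$, and $y'=O(|r|^{-1})$. The second derivative is $y''=px''+O(|r|^{-3})$. Its average vanishes, so $x''=O(L)$, and $y''=O(L|r|^{-3})$. The third derivative is
\begin{equation}
y'''=p\,x'''+\frac{3\,q'^{\,3}}{8\,r^5}+O(L|r|^{-3}).
\label{y3}
\end{equation}
Integrating the bound on $x''$ along the segment from $\alpha$ to $s$ gives $x'=x_1+O(|z|L)$. Together with (\ref{Delta}) this yields
\begin{equation}
q'=\kappa+O(|r|),\qquad q=\kappa z+\sigma\theta^2+O(|r|^3).
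\label{qexp}
\end{equation}

Now we differentiate (\ref{U0p}), in which $1-T=y/\sqrt2$. By (\ref{moments}), $U_0'$ and $U_0''$ are bounded and $U_0'''=O(L^2)$. In the fourth derivative, every term without $y'''$ is the average of a quantity that is $O(L|r|^{-4})$. Hence
\[
U_0^{(4)}=-\av{\frac{W'}{y}\,y'''}+O(L|z|^{-1/2}).
\]
From $W=\rho^2-r^2$ we get $W'/y=2\rho'-2ry'/y$. The part $2\rho'$ does not depend on $\theta$ and drops out, because $\av{y'''}=0$. What remains is $2\av{(ry'/y)\,y'''}$, in which the factor $ry'=r\rho'+q'/2$ is bounded. When we insert (\ref{y3}), the term containing $x'''$ equals $(x'''/\rho)\av{y'}$, and so it vanishes too. By (\ref{qexp}), $(ry'/y)\,q'^{\,3}=\kappa^4/(2\rho_0)+O(|r|)$. Therefore
\begin{equation}
U_0^{(4)}=\frac{3\kappa^4}{8\rho_0}\av{r^{-5}}+O(L|z|^{-1/2}).
\label{U4a}
\end{equation}

It remains to evaluate the average. For small $\theta$, (\ref{qexp}) and $\Rea r\ge0$ give $r^{-5}=(\kappa z+\sigma\theta^2)^{-5/2}+O(|r|^{-4})$, with the principal branch. The remaining values of $\theta$ contribute $O(1)$, and so does the replacement of $\sin^2\theta$ by $\theta^2$, up to a factor $L$. So, with an error $O(|z|^{-1/2})$,
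\[
\av{r^{-5}}\simeq\frac2\pi\int_0^\infty\frac{\theta^2\,d\theta}{(\kappa z+\sigma\theta^2)^{5/2}}
=\frac{2}{3\pi\sigma^{3/2}\kappa z}.
\]
We have found that the fourth derivative behaves as a simple pole:
\begin{equation}
U_0^{(4)}=\frac Bz+O(L|z|^{-1/2}),\qquad B=\frac{\kappa^3}{4\pi\rho_0\,\sigma^{3/2}}.
\label{U4}
\end{equation}
The lower derivatives of $U_0$ are $O(L^2)$, and $Q(s)=Q(\alpha)+O(|z|)$. Hence (\ref{QR}) gives
\begin{equation}
Q^{(4)}(s)=\frac{Q(\alpha)B}{s-\alpha}+O(L|z|^{-1/2}).
\label{Q4}
\end{equation}

\paragraph{The number of states.}
We use the Wiener--Ikehara theorem in the following form (\cite{Kor}, Chapter III, Theorem 4.2). Let $G$ be non-decreasing and right-continuous, and zero for negative arguments. Suppose that $g(s)=\int e^{-sa}\,dG(a)$ converges for $\Rea s>\alpha>0$. Suppose also that, as $\Rea s\downarrow\alpha$, the function $g(s)-b/(s-\alpha)$ converges in $L^1$ on every finite interval of $\operatorname{Im}s$. Then $G(A)\sim(b/\alpha)e^{\alpha A}$.

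Take $G(A)=\int_{[0,A]}a^4\,dN(a)$, so that $g=Q^{(4)}$, and take $b=Q(\alpha)B$. The difference $g-b/(s-\alpha)$ is analytic at every point of the line other than $\alpha$. Near $\alpha$ it is $O(|\operatorname{Im}s|^{-3/4})$, by (\ref{Q4}). Dominated convergence gives the required $L^1$ limit, and so $G(A)\sim(b/\alpha)e^{\alpha A}$. Finally,
\[
\frac{G(A)}{A^4}\le N(A)\le1+\frac{G(A-\sqrt A)}{a_0^4}+\frac{G(A)}{(A-\sqrt A)^4},
\]
and both sides are asymptotic to $G(A)/A^4$.

This proves our main result. \emph{The number of diffeomorphism invariant open surface states of area at most $A$ satisfies}
\begin{equation}
N(A)\sim C\,A^{-4}e^{\alpha A},\qquad
C=\frac{Q(\alpha)\,\kappa^3}{4\pi\alpha\,\rho_0\,\sigma^{3/2}},
\label{result}
\end{equation}
\emph{with $\alpha$, $\sigma$ and $\kappa$ given by (\ref{alpha}), (\ref{sigma}) and (\ref{kappa}). For every fixed $\delta>0$ the entropy (\ref{Sdef}) is}
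\begin{equation}
S(A)=\alpha A-4\ln A+\ln(2C\sinh\alpha\delta)+o(1).
\label{entropy}
\end{equation}
In particular, no oscillating term survives at large area. For the spectrum (\ref{area}) we show in the appendix that $9<\alpha<10$.

The same calculation describes a typical state. Let $N_1(A)$ count the states of $\mathcal H_1$ with area at most $A$. The Tauberian argument applied to $U$ gives $N_1(A)\sim N(A)/Q(\alpha)$. Choose a basis of area eigenvectors in $\mathcal H_1$, and use the corresponding occupation number basis in $\mathcal H$. Fix a basis state $\phi\in\mathcal H$ of area $a$, and add to it one tree state of area greater than $a$. For large $A$ this produces $N_1(A-a)-N_1(a)$ basis states of area at most $A$. Different $\phi$ produce different states, because the added tree is the unique largest one. The fraction of all states obtained from $\phi$ therefore tends to
\begin{equation}
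e^{-\alpha a}/Q(\alpha).
\label{gibbs}
\end{equation}
These limits add up to one. So \emph{the area outside the largest tree stays bounded in probability as $A\to\infty$}, and the rest of the state has the limiting distribution (\ref{gibbs}). This kind of condensation is familiar for random multisets \cite{Stufler}.

\section{Geometrical entropy: closed surfaces.}
\label{sec:closed}

Suppose now that $\mathcal S$ is closed and divides space into two parts. Gauge invariance then requires $\sum_vj_v^u$ and $\sum_vj_v^d$ to be integers \cite{AL,K}. On every tree that carries a state, $\sum_v(j_v^u+j_v^d)$ is already an integer, so only one of the two conditions is new. The statistical sum becomes
\[
Q_{\rm closed}=\tfrac12\,(Q+Q_-),
\]
where $Q_-$ counts each state with the sign $\prod_v(-1)^{2j^d_v}$.

The derivation of Section \ref{sec:sum} goes through with these signs. We insert $(-1)^{2j^d}$ into (\ref{W}) and denote the resulting series by $W_-$, $T_-$, $M_-$, and so on. In (\ref{QU}) and (\ref{U}) the term of index $k$ contains the signed series if $k$ is odd and the unsigned one if $k$ is even. Each signed series is dominated term by term by the unsigned one. So all of them converge absolutely for $\Rea s\ge\alpha$, and (\ref{QR}) holds for $Q_-$ as well.

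The types $(\frac12,0,\frac12)$ and $(0,\frac12,\frac12)$ have the same area and the same tangential spin, but opposite signs. Their one-vertex contributions to $M_-$ cancel. Comparing with (\ref{M1}), we get
\[
\sup_{\Rea s\ge\alpha,\ \theta}|M_-(s,\theta)|<1.
\]
Hence $\Rea r_-$ is bounded away from zero on the whole line $\Rea s=\alpha$, the real point included. Also $\Rea\rho_->0$ and $|T_-|\le1/4$. This is all that was needed for the analytic continuation in Section \ref{sec:open}. So $Q_-$ is analytic at every point of the line.

The function $Q_{\rm closed}^{(4)}$ has non-negative coefficients, and by what we have just shown it satisfies the hypotheses of the Wiener--Ikehara theorem with $b$ replaced by $b/2$. We obtain
\begin{equation}
N_{\rm closed}(A)\sim\tfrac12\,N(A),\qquad S_{\rm closed}(A)=S(A)-\ln2+o(1).
\label{closed}
\end{equation}
The linear and logarithmic terms are the same as for an open surface.

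\section{Discussion.}

We have shown that the open surface spin networks obey an area law after all diffeomorphisms of the surface have been divided out. The square root law found in \cite{K} for unordered punctures is a consequence of leaving out the tangential edges. When these are included, almost all of the area sits on one tree, and the position of a vertex in that tree does the work of a label.

The coefficient differs from the earlier ones. In the same units, ordered punctures give $1.01$ \cite{K}, and the count of \cite{K2} gives $\sqrt2\ln5\approx2.28$. Our value is larger than $9$ because the shape of the tree, the types of its vertices and the spins of its edges all contribute.

The logarithmic coefficient can be read as $-4=-\frac52-\frac32$. The first number is the usual exponent for unrooted trees \cite{Otter,Dav}. The second is the usual cost of an $SU(2)$ singlet condition \cite{KM}. The conditions on the individual edges are as numerous as the vertices, but they change only $\alpha$ and $C$.

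This coefficient does not depend on the details of the spectrum, since the proof of (\ref{result}) used only (i)--(iii). The formula holds, with the appropriate $W$, for a surface that bounds space, where $j^d=0$. It also holds if each type is given a multiplicity polynomial in its spins, such as a number of magnetic states. Nor does it matter whether exchanges of half-integer spins carry Fermi signs. These replace $k\theta$ by $k\theta+(k-1)\pi$ in (\ref{U}), which affects only the factor $Q(\alpha)$ in $C$.

Let us state the limits of the result. It concerns kinematical states, with the two conventions of Section \ref{sec:states}. We have imposed neither the Hamiltonian constraint nor an isolated horizon condition. So (\ref{entropy}) does not contradict the coefficient $-3/2$ found for $SU(2)$ horizons, and it does not by itself fix the Barbero--Immirzi parameter. Also, the area of a state with tangential edges can jump when $\mathcal S$ is deformed. The `strong' approximation criterion introduced at the end of \cite{K} excludes such states. Our count answers the question as first posed there, for a given surface.

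Finally, loops had to be excluded, because a loop in $\mathcal S$ can carry any spin at no cost in area. To count them one would have to include the connection on $\mathcal S$ in the macro-state, as suggested in \cite{K}. We do not know how the entropy depends on such data.

\appendix
\section{Bounds on the coefficient $\alpha$.}

We label a non-null type by the integers
\[
n=2(j^u+j^d),\qquad m=2(j^u-j^d),\qquad l=j^u+j^d-j^t.
\]
They satisfy $n\ge1$, $l\ge0$, $|m|\le n-2l$ and $m\equiv n\pmod2$. The dimension of the tangential spin is $n-2l+1$, and (\ref{area}) becomes
\begin{equation}
K:=16a^2=m^2+2n+4l(n-l+1).
\label{Kform}
\end{equation}
In particular $n\le8a^2$, which proves (i). Let $D_K$ be the sum of the dimensions over the types with a given $K$, so that $w(s,0)=\sum_KD_Ke^{-s\sqrt K/4}$. For $K\le24$ only $l=0$ and $l=1$ occur, and the non-zero values are as follows.
\[
\begin{array}{c|cccccccccccc}
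K&3&4&7&8&11&12&15&16&19&20&23&24\\\hline
D_K&4&3&8&11&12&18&24&23&36&29&40&48
\end{array}
\]

For larger $K$ a rough bound is enough. We have $n\le K/2$, and $l\le n/2$ gives $l\le K/(2n+4)$. The pair $(n,l)$ determines $m$ up to sign, and each dimension is at most $n+1$. Hence, for $K\ge6$,
\[
D_K\le2\sum_{1\le n\le K/2}\Big(n+1+\frac K2\Big)\le\frac34K^2+\frac32K\le K^2.
\]

Consider first $s=10$. The twelve terms of the table are smaller than $10^{-4}$ times
\[
527,\ 203,\ 108,\ 94,\ 31,\ 32,\ 15,\ 11,\ 7,\ 5,\ 3,\ 3,
\]
respectively, so their sum is less than $0.104$. With $u=\sqrt{150}$, the remaining terms add up to at most
\[
\int_{24}^\infty K^2e^{-5\sqrt K/2}\,dK=240\Big(\frac25\Big)^6e^{-u}\sum_{i=0}^5\frac{u^i}{i!}<0.018.
\]
Thus $w(10,0)<1/8$. Since $\langle\sqrt\Delta\rangle\le\av\Delta^{1/2}\le\sqrt{w(s,0)}$, we get
\[
\Phi(10)<\sqrt{9/8}+\sqrt{1/8}=\sqrt2.
\]

For the other bound write $w=\sum_jw_j\chi_j$, and let $w_+=\sum_{j>0}(2j+1)w_j$. Orthonormality of the characters gives
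\[
\av\Delta=w_+,\qquad\av{\Delta^2}=w_+^2+\sum_{j>0}w_j^2\le\tfrac54\,w_+^2.
\]
By H\"older's inequality, $\langle\sqrt\Delta\rangle\ge\av\Delta^{3/2}\av{\Delta^2}^{-1/2}\ge\sqrt{4w_+/5}$. The types in the first four columns of the table all have $j^t>0$. At $s=9$ they give
\[
w_+>0.081+0.033+0.020+0.018>0.15.
\]
Therefore $\Phi(9)>\sqrt{1.15}+\sqrt{0.12}>1.418>\sqrt2$. Since $\Phi$ is decreasing, it follows that
\[
9<\alpha<10.
\]

\end{document}
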